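\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathcal F}
\newcommand{\Fb}{\mathcal F_{\rm b}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hi}{H_{\rm I}}
\newcommand{\oh}{\widehat H}
\newcommand{\gr}{\varphi_{\rm g}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Higher order regularities of ground states\\ beyond the infrared regularity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

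\begin{document}
\maketitle

\begin{abstract}
Ground states of generalized spin boson models are shown to have exponential moments of the boson number $N$ whenever the susceptibility is finite. Neither weak coupling nor an infrared condition is assumed, and the hypothesis holds for almost every external field. For the standard spin boson model it can be dropped. In general it cannot: we construct a two-level model, with an arbitrarily mild infrared singularity, whose unique ground state lies in no $D(N^s)$ with $s>0$.
\end{abstract}

\section{Introduction}
A ground state of a massless quantum field model carries a cloud of soft bosons. The size of this cloud is expressed by the \emph{regularities} of the ground state, that is, by its membership in the domains of growing functions of the number operator $N$. The usual testing ground is the generalized spin boson (GSB) model \cite{ah},
$$H=A+d\Gamma(\om)+\sum_{j=1}^J B_j\phi(\la_j),\qquad \la_j,\ \la_j/\sqrt\om\in L^2 .$$
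It is called infrared regular if also $\la_j/\om\in L^2$.

Continuing \cite{ahh0}, Arai, Hirokawa and Hiroshima \cite{ahh} built a general theory of such regularities. For infrared regular GSB models they prove that a ground state $\gr$ lies in $D(N^{n/2})$, provided the coupling is below an $n$-dependent threshold and certain smoothness and commutator conditions hold \cite[Theorems 4.6 and 5.17]{ahh}. They also prove that no ground state \emph{in $D(N^{1/2})$} satisfies the infrared singularity condition
\begin{equation}\label{sing}
\om^{-1}\sum_j(\gr,B_j\gr)\la_j\notin L^2 .
\end{equation}

Stronger regularities are known in the infrared regular case. For bounded couplings the basic estimate goes back to Fr\"ohlich \cite{f}. Super-exponential decay in $N$ was proven for the Nelson model in \cite{bhlms} and for the spin boson model in \cite{hhl}. All polynomial moments were obtained for spin boson type models in \cite{dm}. Infrared singular GSB models can also have ground states \cite{hh,bbkm,hhs}, but there we know only of bounds on the first moment \cite{sp,hhs}. Absence of all ground states, regular or not, has been shown under additional structural assumptions \cite{dg,hk,bhkp,hp}.

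One would like to know that every ground state of every GSB model lies in all $D(N^{n/2})$; compare \cite[Section 1.3]{hm}. Then \eqref{sing} would exclude ground states altogether. We show that this is true generically, true for the standard model, and false in general.
\begin{enumerate}
\item[(a)] Suppose that the ground state energy of $H+\xi\cdot B$ has a quadratic lower bound at $\xi=0$. Then, at any coupling and with no infrared condition, every ground state lies in $D(e^{\beta N})$ for some $\beta>0$, and for all $\beta$ if the $B_j$ are bounded. If $A$ has compact resolvent, the analogue of \eqref{sing} is necessary and sufficient for the absence of ground states (Theorem \ref{main}). The hypothesis holds for almost every external field (Theorem \ref{generic}). Infrared regular models do not need it (Corollary \ref{reg}).
\item[(b)] Every ground state of the standard spin boson model lies in $D(e^{\beta N})$ for all $\beta$, whatever the coupling and the form factor (Theorem \ref{sb}).
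\item[(c)] For any unbounded increasing $F$ there is a two-level GSB model whose unique ground state satisfies \eqref{sing} and is not in $D(F(N))$. Its infrared singularity can be arbitrarily mild (Theorem \ref{counter}).
\end{enumerate}
The use of the susceptibility in (a) is inspired by Hasler, Hinrichs and Siebert \cite{hhs}, who derive from it the first moment bound and existence for the spin boson model. Here it is turned into a form inequality on all states, which can be iterated.

The paper is arranged as follows. Section 2 defines the models and derives the pull-through formula. Sections 3 and 4 treat absence and higher order regularities of ground states in general. Section 5 proves (a)--(c), and Section 6 contains remarks. Two auxiliary proofs are given in the Appendix.

\section{Regularities of ground states: general aspects}
\subsection{Total Hamiltonians}
Let $A\ge0$ be self-adjoint on a separable Hilbert space $\mathcal H$. Let $(M,dk)$ be a $\sigma$-finite measure space with $L^2(M)$ separable, and let $\om:M\to(0,\infty)$ be measurable. On $\FF=\mathcal H\otimes\Fb(L^2(M))$ we put $\hf=d\Gamma(\om)$ and $H_0=A+\hf$, omitting tensor signs. The Fock vacuum is $\Omega$. We write $N_D=d\Gamma(1_D)$ for $D\subset M$, $N=N_M$, and $\phi(f)=a^*(f)+a(f)$. The letter $C$ denotes varying constants.

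The formula $(a(k)\Psi)^{(n)}=\sqrt{n+1}\,\Psi^{(n+1)}(k,\cdot)$ defines a sequence $a(k)\Psi$ for a.e.\ $k$, and $\int\om(k)\|a(k)\Psi\|^2dk=\|\hf^{1/2}\Psi\|^2$. The interaction, with the coupling constant included, is
$$\hi=\int_M\big(T(k)a^*(k)+T(k)^*a(k)\big)dk ,$$
where $T(k)$ acts on $\mathcal H$. Let $T^\sharp$ stand for $T$ or $T^*$. We always assume (A.1) and (A.2).
\begin{description}
\item[(A.1)] $T(k)^\sharp$ is defined and weakly measurable on $D(A^{1/2})$, and $\|T(k)^\sharp(A+1)^{-1/2}\|\le t(k)$ with $t,\,t/\sqrt\om\in L^2(M)$.
\item[(A.2)] $H=H_0+\hi$ is self-adjoint on $D(H_0)$ and bounded from below.
\end{description}
The next assumption is used only where stated.
\begin{description}
\item[(A.3)] $\|T(k)^\sharp(A+x)^{-1/2}\|\to0$ as $x\to\infty$, for a.e.\ $k$.
\end{description}
By the standard bound $\|\hi\Psi\|\le2\|t+t/\sqrt\om\|\,\|(A+1)^{1/2}(\hf+1)^{1/2}\Psi\|$, assumption (A.2) follows from (A.1) at weak coupling. The same bound with $A+x$ in place of $A+1$ shows that (A.1) and (A.3) imply (A.2) at every coupling.

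Put $E(H)=\inf\sigma(H)$, $\oh=H-E(H)$ and $R(x)=(\oh+x)^{-1}$ for $x>0$. By (A.2), $H_0+1\le C(\oh+1)$ as forms, so that
\begin{equation}\label{rel}
\|T(k)R(x)^{1/2}\|\le Ct(k)(1+x^{-1/2}).
\end{equation}
Under (A.3) the left-hand side tends to $0$ as $x\to\infty$.

Our basic quantities are, for $0\le\theta\le1$,
\begin{equation}\label{rho}
b(x,k)=\|R(x)^{1/2}T(k)R(x)^{1/2}\|,\qquad
\rho_\theta(k)=\sup_{x\ge\om(k)}\Big(\frac x{\om(k)}\Big)^{1-\theta}b(x,k).
\end{equation}
Since $b$ decreases in $x$, we have $\rho_1(k)=b(\om(k),k)\le\rho_\theta(k)$. The norms $\|\Psi\|_x=\|(1+\oh/x)^{1/2}\Psi\|$ decrease in $x$ and dominate $\|\Psi\|$. By the definition of $b$,
\begin{equation}\label{step}
\|R(x)T(k)\Psi\|_x\le b(x,k)\|\Psi\|_x .
\end{equation}

\subsection{The pull-through formula}
Formulas of the following type are well known \cite{f,dm}. We include a proof, since no a priori bound on $N$ is available.

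\begin{lemma}\label{pull}
Let $\Psi\in D(H)$, $x\ge0$ and $\Phi=(\oh+x)\Psi$. For a.e.\ $k$ such that $a(k)\Phi\in\FF$, we have $a(k)\Psi\in D(H)$ and
$$(\oh+x+\om(k))a(k)\Psi=a(k)\Phi-T(k)\Psi .$$
\end{lemma}
\begin{proof}
Since $\Psi\in D(\hf^{1/2})$, we have $a(k)\Psi\in\FF$ for a.e.\ $k$. By Fubini's theorem each of its components lies in $D(H_0)$. The relations $a(k)\hf=(\hf+\om(k))a(k)$ and $a(k)\hi=\hi a(k)+T(k)$ hold component by component, and give the formula as an identity between sequences. Hence
$$((\oh+x+\om(k))\Theta,a(k)\Psi)=(\Theta,a(k)\Phi-T(k)\Psi)$$
for all $\Theta\in D(H_0)$ with finitely many nonzero components. Such $\Theta$ form a core of the self-adjoint operator $H$.
\end{proof}

Let $\gr$ be a normalized ground state. Put $\Psi_0=\gr$, $\Psi_n=a(k_1)\cdots a(k_n)\gr$ and $w_n=\om(k_1)+\dots+\om(k_n)$.

\begin{lemma}\label{pulln}
For $n\ge1$ and a.e.\ $(k_1,\dots,k_n)$, $\Psi_n\in D(H)$ and
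\begin{equation}\label{rec}
\Psi_n=-R(w_n)\sum_{j=1}^nT(k_j)\Psi_{n-1}(k_1,\dots,\widehat{k_j},\dots,k_n).
\end{equation}
\end{lemma}
\begin{proof}
For $n=1$ use Lemma \ref{pull} with $\Phi=0$. Given the statement for $n$, apply that lemma to $\Psi=\Psi_n$ and $x=w_n$. The vector $a(k)\Phi=-\sum_jT(k_j)\Psi_n(k,k_1,\dots,\widehat{k_j},\dots,k_n)$ lies in $\FF$ by the induction hypothesis.
\end{proof}

For $X\ge0$ write $\ex X=\|X^{1/2}\gr\|^2\in[0,\infty]$. By Tonelli's theorem,
\begin{gather}
\mu_n(D):=\int_{D^n}\|\Psi_n\|^2dk_1\cdots dk_n=\ex{N_D(N_D-1)\cdots(N_D-n+1)},\label{mom}\\
\ex{(1+s)^{N_D}}=\sum_{n\ge0}\frac{s^n}{n!}\mu_n(D),\qquad s\ge0.\label{gen}
\end{gather}

\section{Absence of ground states}
The next theorem is obtained by the argument of Derezi\'nski and G\'erard \cite{dg}, with a weaker hypothesis on the remainder $T_0$.

\begin{theorem}\label{abs}
Let $T(k)=\tau(k)+T_0(k)$ with a scalar function $\tau$. Suppose that $\|R(\om(k))^{1/2}T_0(k)R(\om(k))^{1/2}\|$ is in $L^2(M)$ and $\tau/\om$ is not. Then $H$ has no ground state.
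\end{theorem}
\begin{proof}
If $\gr$ exists, \eqref{rec} gives
$$\frac{\tau(k)}{\om(k)}\gr=-a(k)\gr-R(\om(k))T_0(k)\gr .$$
The last term is square integrable by \eqref{step} for $T_0$. Moreover $\int\|(N+1)^{-1/2}a(k)\gr\|^2dk\le1$. Applying $(N+1)^{-1/2}$ we obtain $\tau/\om\in L^2(M)$, a contradiction.
\end{proof}

\section{Higher order regularities of ground states}
Set $\Lambda_\theta=\int_M\rho_\theta(k)^2dk$.

\begin{theorem}\label{high}
Let $\gr$ be a normalized ground state and $0\le\theta\le1$. Then
\begin{equation}\label{point}
\|a(k_1)\cdots a(k_n)\gr\|\le(n!)^\theta\prod_{j=1}^n\rho_\theta(k_j)\qquad\text{a.e.}
\end{equation}
Moreover the following hold.
\begin{enumerate}
\item[(1)] If $\Lambda_1<\infty$, then $\gr\in D(N^{n/2})$ for all $n$.
\item[(2)] If $\Lambda_{1/2}<\infty$, then $\ex{(1+s)^N}\le(1-s\Lambda_{1/2})^{-1}$ for $0\le s<1/\Lambda_{1/2}$.
\item[(3)] If $\theta<1/2$, then $\ex{1_{\{N\ge n\}}}\le\Lambda_\theta^n/(n!)^{1-2\theta}$.
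\item[(4)] If $\Lambda_{1/2}<\infty$ and (A.3) holds, then $\gr\in D(e^{\beta N})$ for all $\beta>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a permutation $\pi$ put $w_j^\pi=\om(k_{\pi(1)})+\dots+\om(k_{\pi(j)})$. Apply \eqref{step} to \eqref{rec}, use the monotonicity of $\|\cdot\|_x$, and iterate down to $\|\gr\|_x=1$. This gives
\begin{equation}\label{perm}
\|\Psi_n\|\le\|\Psi_n\|_{w_n}\le\sum_\pi\prod_{j=1}^nb(w_j^\pi,k_{\pi(j)}).
\end{equation}
The numbers $p_\pi=\prod_j\om(k_{\pi(j)})/w_j^\pi$ sum to $1$, as one sees by induction on fixing $\pi(n)$. By \eqref{rho} and H\"older's inequality,
$$\|\Psi_n\|\le\prod_j\rho_\theta(k_j)\sum_\pi p_\pi^{1-\theta}\le(n!)^\theta\prod_j\rho_\theta(k_j).$$
Hence $\mu_n(M)\le(n!)^{2\theta}\Lambda_\theta^n$, and (1)--(3) follow from \eqref{mom} and \eqref{gen}.

For (4) put $c(x,k)=\sup_{y\ge\max(x,\om(k))}y\,b(y,k)^2/\om(k)$. This function decreases in $x$ and is at most $\rho_{1/2}(k)^2$. It tends to $0$ as $x\to\infty$, because $\sqrt y\,b(y,k)\le\|T(k)R(y)^{1/2}\|$. The Schwarz inequality with weights $p_\pi$, applied to \eqref{perm}, gives
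$$\mu_n(M)\le n!\,u_n,\qquad u_n=\int_{M^n}\prod_{j=1}^nc(w_j,k_j)\,dk_1\cdots dk_n .$$
Let $l=[n/2]$ and $X,y>0$. Splitting the integral according to $w_l\le X$ or $w_l>X$, we get
$$u_n\le e^{yX}\Big(\int e^{-y\om}\rho_{1/2}^2\,dk\Big)^l\Lambda_{1/2}^{n-l}+\Lambda_{1/2}^l\Big(\int c(X,k)\,dk\Big)^{n-l}.$$
By dominated convergence both integrals are arbitrarily small for large $X$ and $y$. Thus $u_n^{1/n}\to0$, and \eqref{gen} converges for all $s$.
\end{proof}

\begin{corollary}\label{reg}
Suppose $t/\om\in L^2(M)$. Then every ground state lies in $D(e^{\beta N})$ for some $\beta>0$, and for all $\beta$ under (A.3). If also $\|T(k)(A+1)^{-\theta}\|\le t(k)$ with $0\le\theta<1/2$, then $\ex{1_{\{N\ge n\}}}\le C^n/(n!)^{1-2\theta}$.
\end{corollary}
\begin{proof}
For $0\le\theta\le1/2$ we have $\|(A+1)^\theta R(x)^{1/2}\|\le C(1+1/x)^\theta x^{\theta-1/2}$. So $\|T(k)(A+1)^{-\theta}\|\le t(k)$ implies $\rho_\theta\le Ct(1+\om)^\theta/\om\in L^2(M)$. For $\theta=1/2$ this is available by (A.1).
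\end{proof}

\begin{remark}
(1) Corollary \ref{reg} contains \cite[Theorem 5.17]{ahh}. It needs no smallness of the coupling beyond (A.2), no smoothness and no commutator conditions.

(2) Hypothesis (H.5) of \cite{ahh} asks that $\|R(\om(k))T(k)\|$ be in $L^2(M)$. This norm is at least $\|T(k)^*\gr\|/\om(k)$, so (H.5) is an infrared regularity condition. For symmetric $T(k)$ the norm dominates $\rho_1(k)$, by interpolation. Our gain comes from placing half a resolvent on each side of $T(k)$.

(3) For $\theta=0$, \eqref{point} is a bound of Fr\"ohlich's type, with equality in the van Hove model. In Corollary \ref{reg}, ``some $\beta$'' cannot be replaced by ``all $\beta$'' without (A.3). Indeed, let $A=p^2+q^2$, let $M$ be a point, and let $T=\alpha q$ with small $\alpha\ne0$. The ground state is a centered Gaussian, so Wick's theorem gives $\mu_n\ge n!\mu_1^n$ with $\mu_1>0$.
\end{remark}

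\section{GSB models}
\subsection{Regularities and absence of ground states}
Let $T(k)=\sum_{j=1}^J\la_j(k)B_j$, where the $B_j$ are symmetric and $A^{1/2}$-bounded and $\la_j,\la_j/\sqrt\om\in L^2(M)$. Then (A.1) holds, and we assume (A.2). If the relative bounds of the $B_j$ are zero, then (A.3) holds and the coupling is unrestricted.

\begin{proposition}\label{exist}
If $A$ has compact resolvent and $\Lambda_1<\infty$, then $H$ has a ground state.
\end{proposition}
\begin{proof} See the Appendix. \end{proof}

For an external field $\xi\in\RR^J$, the operator $H+\xi\cdot B$ is again a GSB Hamiltonian satisfying (A.2). Its ground state energy $E(\xi)$ is finite and concave in $\xi$. For $1\le p\le2$ we consider the following condition.
\begin{description}
\item[(E$_p$)] There is $m\in\RR^J$ such that $E(\xi)\ge E(0)+m\cdot\xi-C|\xi|^p$ for small $\xi$.
\end{description}
Condition (E$_1$) always holds, and (E$_2$) is what we mean by finite susceptibility. Put $\tau=\sum_jm_j\la_j$. If $p>1$ and a normalized ground state exists, the variational principle forces $m_j=(\gr,B_j\gr)$. In that case $\tau/\om\notin L^2$ is exactly \eqref{sing}.

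The substitution $a(k)\to a(k)-\tau(k)/\om(k)$ gives the Hamiltonian in a coherent, possibly non-Fock, representation (compare \cite{ar}):
$$H^\tau=H-\phi(\tau)-2\sum_j{\rm Re}(\la_j,\tau/\om)B_j+\|\tau/\sqrt\om\|^2 .$$
This is a GSB Hamiltonian with coupling operators $B_j-m_j$. It satisfies (A.2), since $H^\tau-H$ is infinitesimally $H_0$-bounded.

\begin{theorem}\label{main}
Let $1\le p\le2$. Suppose (E$_p$) and $\om^{-1/p}\la_j\in L^2(M)$ for all $j$; the latter is automatic for $p=2$.
\begin{enumerate}
\item[(1)] If $\tau/\om\notin L^2(M)$, then $H$ has no ground state.
\item[(2)] If $\tau/\om\in L^2(M)$, then every ground state lies in $D(e^{\beta N})$ for some $\beta>0$, and for all $\beta$ under (A.3). A ground state exists if $A$ has compact resolvent.
\item[(3)] In either case the conclusions of (2) hold for $H^\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality $H+\xi\cdot B\ge E(\xi)$, with $\xi$ on the $j$-th axis, gives
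$$\pm s(B_j-m_j)\le\oh+Cs^p\qquad\text{for small }s>0 .$$
Choose $x=Cs^p$ for small $x$, and use the bound \eqref{rel} for $B_j$ otherwise. We obtain
$$\|R(x)^{1/2}(B_j-m_j)R(x)^{1/2}\|\le C(x^{-1/p}+x^{-1/2}),\qquad x>0 .$$
Hence the function $\rho_{1/2}$ formed with $T_0=T-\tau$ is at most $C\sum_j|\la_j|(\om^{-1/p}+\om^{-1/2})$, which is in $L^2(M)$. Theorem \ref{abs} now gives (1). The scalar part $\tau$ adds at most $|\tau|/\om$ to $\rho_{1/2}$, so Theorem \ref{high} and Proposition \ref{exist} give (2).

For (3), let $\tau_\delta=1_{\{\om\ge\delta\}}\tau$. A Weyl operator transforms $H+\xi\cdot B$ into $H^{\tau_\delta}+\xi\cdot B$. As $\delta\to0$, the form $H^{\tau_\delta}-H^\tau$ is bounded by $o(1)(H_0+1)$. Therefore $H^\tau+\xi\cdot B$ also has ground state energy $E(\xi)$. So $H^\tau$, with the coupling operators $B_j-m_j$, satisfies (E$_p$) with $m=0$.
\end{proof}

\begin{theorem}\label{generic}
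Let $1<p\le2$. The set of $\xi_0\in\RR^J$ for which $H+\xi_0\cdot B$ violates (E$_p$) has $(J+p-2)$-dimensional Hausdorff measure zero. In particular, for almost every $\xi_0$, Theorem \ref{main} applies to $H+\xi_0\cdot B$ with no infrared condition.
\end{theorem}
\begin{proof}
The distribution $\eta=-\Delta E$ is a positive Radon measure. Put $d=J+p-2$. By the density theorem \cite[Theorem 6.9]{ma}, the set where $\limsup_{r\to0}r^{-d}\eta(B(\xi_0,r))=\infty$ has $d$-dimensional measure zero.

Take $\xi_0$ outside this set, and a supergradient $m$ of $E$ at $\xi_0$. The function $u(\xi)=E(\xi_0)+m\cdot\xi-E(\xi_0+\xi)$ is convex and nonnegative, with $u(0)=0$. By Jensen's formula its mean over the sphere $|\xi|=r$ is
$$c_J\int_0^r\eta(B(\xi_0,s))s^{1-J}ds\le Cr^p\qquad\text{for small }r.$$
By convexity, $u(\xi)$ is at most the mean of $u$ over $B(\xi,|\xi|)$. This is at most $2^J$ times the mean over $B(0,2|\xi|)$. Thus $u(\xi)\le C|\xi|^p$.
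\end{proof}

\begin{example}
Let $M=\RR^3$, $\om(k)=|k|$ and $\la_j(k)=O(|k|^{-1/2})$ as $k\to0$. Then every $p>1$ is admissible in Theorem \ref{main}. The exceptional external fields form a set of Hausdorff dimension at most $J-1$.
\end{example}

\subsection{The spin boson model}
Let $M=\RR^d$, let $\om$ be even, and let $\la,\la/\sqrt\om\in L^2$. On $\CC^2\otimes\Fb$ consider
$$H=-\sigma_x+\hf+\sigma_z\phi(\la).$$

\begin{theorem}\label{sb}
If $H$ has a ground state $\gr$, then $\gr\in D(e^{\beta N})$ for all $\beta>0$.
\end{theorem}

For $\la/\om\in L^2$ this is \cite[Corollary 4.18]{hhl}. We use two known facts. First, $\gr$ is unique and is not orthogonal to $\Omega_0=2^{-1/2}(1,1)\otimes\Omega$; see \cite[Theorem 2.3]{hh} and \cite[Section 2.3]{bhkp}. Second, Newman's Gaussian inequality \cite{n} states that, in a finite Ising model with ferromagnetic pair interactions and zero field, a $2n$-point function is at most the sum over pairings of products of two-point functions.

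\begin{proof}
After a gauge transformation we may assume $\la\ge0$. For $t_1\le\dots\le t_r$ put
$$S(t_1,\dots,t_r)=(\gr,\sigma_ze^{-(t_2-t_1)\oh}\sigma_z\cdots e^{-(t_r-t_{r-1})\oh}\sigma_z\gr),$$
and extend $S$ symmetrically.

(Step I) \emph{$S$ obeys the Gaussian inequality.} This rests on the familiar Ising representation \cite{sp,bhkp}. We may replace $\gr$ by the normalization of $e^{-L\oh}\Omega_0$ and let $L\to\infty$ afterwards. Apply the Trotter formula to $-\sigma_x$ and $\hf+\sigma_z\phi(\la)$, in the eigenbasis of $\sigma_z$. The matrix elements of $e^{\delta\sigma_x}$ are proportional to $e^{\kappa ss'}$ with $\kappa>0$. The vacuum expectation along a spin path $s(\cdot)$ is $\exp(\frac12\iint W(t-t')s(t)s(t')\,dt\,dt')$, where $W(t)=\int\la^2e^{-|t|\om}dk\ge0$. So $S$ is a limit of correlation functions of ferromagnetic Ising models in zero field.

(Step II) \emph{A bound on the factorial moments.} Iterate \eqref{rec} and write each resolvent as a Laplace transform. This gives
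$$\|\Psi_n\|^2=\prod_j\la(k_j)^2\int_{[0,\infty)^{2n}}e^{-\sum_j\om(k_j)(s_j+t_j)}S(-s_1,\dots,-s_n,t_1,\dots,t_n)\,ds\,dt .$$
In the same way, the kernels
$$\gamma(k,k')=(a(k)\gr,a(k')\gr),\qquad \alpha(k,k')=(\gr,a(k)a(k')\gr)$$
are $\la(k)\la(k')$ times the Laplace transforms of $S(-s,t)$ and $S(s,t)$, respectively. By Step I, $\|\Psi_n\|^2$ is bounded by a sum of $(2n-1)!!$ products of $n$ such kernels, in which each $k_j$ occurs twice.

Let $\nu=\ex{N_D}=\int_D\gamma(k,k)\,dk$ be finite. On $D\times D$ the Hilbert--Schmidt norm of $\gamma$ is at most $\nu$. For unit vectors $f\in L^2(D)$ we have $\|a^*(f)\gr\|^2\le\nu+1$, whence $\int_D|\alpha(k,k')|^2dk\le(\nu+1)\gamma(k',k')$. So the Hilbert--Schmidt norm of $\alpha$ is at most $\sqrt{\nu(\nu+1)}$.

The integral of each product over $D^n$ factorizes into cycles. A cycle of length one gives $\nu$, and a longer one is bounded by the product of the Hilbert--Schmidt norms. Hence
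\begin{equation}\label{wick}
\mu_n(D)\le(2n-1)!!\,(\nu(\nu+1))^{n/2}\le n!\big(2\sqrt{\nu(\nu+1)}\big)^n .
\end{equation}

(Step III) \emph{Conclusion.} Take $D=\{\om\ge\delta\}$, for which $\nu<\infty$. If $\nu\ge1$, then \eqref{wick} gives $\ex{N_D^2}\le7\nu^2$. By the Paley--Zygmund inequality, $\ex{1_{\{N\ge\nu/2\}}}\ge1/28$. Since $\gr\in\FF$, it follows that $\nu$ stays bounded as $\delta\to0$. Thus $\ex N<\infty$.

Now fix $s>0$ and take $D=\{\om<\delta\}$, with $\delta$ so small that $2s\sqrt{\nu(\nu+1)}<1$. Then $\ex{(1+s)^{N_D}}<\infty$ by \eqref{gen} and \eqref{wick}. On $M\setminus D$ the function $\rho_0\le\la/\om$ is square integrable, so $\ex{(1+s)^{N_{M\setminus D}}}<\infty$ by \eqref{point}. The Schwarz inequality gives $\ex{(1+s)^{N/2}}<\infty$, and $s$ is arbitrary.
\end{proof}

\subsection{Irregular ground states}
In this subsection $\mathcal H=\CC^2$, $M=\RR^3$ and $\om(k)=|k|$.

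\begin{theorem}\label{counter}
Let $F\ge0$ be nondecreasing and unbounded on $[0,\infty)$. Let $G\ge0$ be measurable with $G(x)\to0$ as $x\to0$. There are $c\in\RR$ and real $\la_1,\la_2,\la_3\in C^\infty(\RR^3\setminus\{0\})$, supported in the unit ball, with
$$|\la_j(k)|\le|k|^{-1/2},\qquad\sqrt{G(\om)}\,\la_j/\om\in L^2,$$
such that
$$H=c\sigma_z+\hf+\sigma_z\phi(\la_1)+\sigma_x\phi(\la_2)+\phi(\la_3)$$
has a unique ground state $\gr$. Either one of the following can be arranged.
\begin{enumerate}
\item[(1)] $\gr\notin D(F(N))$, and $\gr$ satisfies the infrared singularity condition \eqref{sing}.
\item[(2)] $\la_3$ is a multiple of $\la_1$, $(\gr,T(k)\gr)=0$ for all $k$, and $\gr\notin D(N^{1/2})$.
\end{enumerate}
\end{theorem}

We add momentum shells one at a time, in the spirit of \cite{p}, and use the two parities of the two-bath spin boson model (see \cite{z}). Each odd shell is almost empty if the dressed spin is up, and heavily populated if it is down. Each even shell flips the dressed spin with a small prescribed probability. We need the following lemma.

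\begin{lemma}\label{soft}
Let $K\ge0$ be self-adjoint on a Hilbert space $\mathcal G$. Suppose that the projection $P$ onto its kernel has rank two and that $K\ge\gamma(1-P)$ with $\gamma>0$. Let $\sigma$ be bounded and self-adjoint on $\mathcal G$, with $\Tr P\sigma P=0$. Let $S\subset\{|k|\ge1\}$, $f\in L^2(S)$ and $L=\hf+\sigma\phi(f)$ on $\mathcal G\otimes\Fb(L^2(S))$. Let $\Pi$ be the rank two projection onto the ground states of $PLP$ in $P\mathcal G\otimes\Fb(L^2(S))$.

Then, for small $\ep>0$, the spectrum of $K+\ep L$ begins with two eigenvalues, counted with multiplicity, followed by a gap. The corresponding unit eigenvectors $u$ satisfy $\|(1-\Pi)u\|^2\le2\sqrt\ep$.
\end{lemma}
\begin{proof} See the Appendix. \end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $e(h)$ be the normalized coherent vector with $a(k)e(h)=h(k)e(h)$. Put
$$q_n=10^{-2n},\qquad\delta_n=10^{-2n-4}.$$
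For odd $n$ choose $g_n$ as follows. In case (1) we require $g_n\ge1/q_{n+1}$ and $F(g_n^2)\ge1/q_{n+1}$. In case (2) we set $g_n^2=1/q_{n+1}$.

(Step I) \emph{Finitely many shells.} We shall choose disjoint shells $S_n$ and real functions $f_n\in C_0^\infty(S_n)$. Let $\sigma_n=\sigma_z$ for odd $n$ and $\sigma_n=\sigma_x$ for even $n$. On $\CC^2\otimes\Fb(L^2(S_1\cup\dots\cup S_n))$ put
$$K_n=\sum_{i\le n}L_i,\qquad L_i=d\Gamma(1_{S_i}\om)+\sigma_i\phi(f_i),$$
$$Z_n=\sigma_z\prod_{i\le n,\ i\ \rm even}(-1)^{N_{S_i}},\qquad X_n=\sigma_x\prod_{i\le n,\ i\ \rm odd}(-1)^{N_{S_i}}.$$
The involutions $Z_n$ and $X_n$ commute with $K_n$ and anticommute with each other. So every eigenvalue of $K_n$ has even multiplicity.

The induction hypothesis is that $E_n=E(K_n)$ is an eigenvalue of multiplicity two, followed by a gap $\gamma_n>0$. Let $P_n$ be its eigenprojection. Choose unit eigenvectors $u_n^\pm$ with $Z_nu_n^\pm=\pm u_n^\pm$ and $u_n^-=X_nu_n^+$. By symmetry,
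$$P_n\sigma_zP_n=z_nZ_nP_n,\qquad P_n\sigma_xP_n=x_nX_nP_n$$
with real $z_n,x_n\in[-1,1]$. We also assume $x_n>0$. For $n=0$ we take $K_0=0$ on $\CC^2$, with $z_0=x_0=1$.

Suppose that stage $n-1$ is complete. If $n$ is even, define $g_n$ by $\exp(-2x_{n-1}^2g_n^2)=1-2q_n$. Since $\int_{|k|>1}|k|^{-3}dk=\infty$, there are $r>1$ and a real $f\in C_0^\infty(\{1<|k|<r\})$ with $|f|\le|k|^{-1/2}$ and $\|f/\om\|=g_n$. Put
$$S_n=\{\ep_n<|k|<r\ep_n\},\qquad f_n(k)=\ep_n^{-1/2}f(k/\ep_n).$$
Then $|f_n|\le|k|^{-1/2}$, $\|f_n/\om\|=g_n$, and $\kappa_n:=\|f_n/\sqrt\om\|^2=O(\ep_n)$. A dilation turns $L_n$ into $\ep_n(\hf+\sigma_n\phi(f))$. So Lemma \ref{soft} applies with $K=K_{n-1}-E_{n-1}$, and the two lowest eigenvalues of $K_n$ coincide by symmetry.

The range of $\Pi$ is spanned by $v_n$ and $X_nv_n$, where $Z_nv_n=v_n$ and
\begin{align*}
v_n&=u_{n-1}^+\otimes e(-h_n),&h_n&=z_{n-1}f_n/\om&&(n\text{ odd}),\\
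v_n&=u_{n-1}^+\otimes e_n^++u_{n-1}^-\otimes e_n^-,&h_n&=x_{n-1}f_n/\om&&(n\text{ even}).
\end{align*}
Here $e_n^\pm=(e(-h_n)\pm e(h_n))/2$. These two vectors are orthogonal, and $\|e_n^-\|^2=q_n$. With a suitable phase, $\|u_n^+-v_n\|\to0$ as $\ep_n\to0$. In this limit $x_n$ tends to $x_{n-1}e^{-2\|h_n\|^2}$ for odd $n$ and to $x_{n-1}$ for even $n$.

We fix $\ep_n$ so small that $x_n>0$, that $r\ep_n<\ep_{n-1}/2$ (with $\ep_0=1$), that $g_n^2G(\om)\le2^{-n}$ on $S_n$, and that
\begin{equation}\label{choice}
\|u_n^+-v_n\|\le\delta_n,\qquad\kappa_n\le2^{-n}\min\{1,\gamma_1,\dots,\gamma_{n-1}\}.
\end{equation}
This completes the induction.

Up to an error $2\delta_n$, the number $z_n$ equals $z_{n-1}$ for odd $n$ and $(1-2q_n)z_{n-1}$ for even $n$. Hence $z_n\ge0.99$, the limit $z=\lim z_n$ exists, and
\begin{equation}\label{zz}
q_{n+1}\le z_{n-1}-z\le3q_{n+1}\qquad(n\text{ odd}).
\end{equation}

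(Step II) \emph{The Hamiltonian and its ground state.} Define
$$\la_1=\sum_{n\ \rm odd}f_n,\quad\la_2=\sum_{n\ \rm even}f_n,\quad\la_3=-\sum_{n\ \rm odd}z_{n-1}f_n,\quad c=-2\sum_{n\ \rm odd}z_{n-1}\kappa_n .$$
These functions satisfy the stated bounds. The modes outside $\bigcup S_n$ are free, so they are empty in any ground state, and we discard them.

For odd $n$ let $W_n$ be the Weyl operator with $W_na(k)W_n^*=a(k)-h_n(k)$. For even $n$ let $W_n=1$. Put $U_n=W_1\cdots W_n$. After adding a constant to $H$, we have as forms
$$H=\sum_iW_iL_iW_i^*=U_nK_nU_n^*+\sum_{i>n}W_iL_iW_i^* .$$
The $i$-th term is at least $-\kappa_i$. Its expectation is at most $3\kappa_i$ when the shell $S_i$ is empty. Let $\varphi_n^\pm=U_nu_n^\pm\otimes\Omega$ and $r_n=\sum_{i>n}\kappa_i$. Then $r_n\le2^{-n}\min\{1,\gamma_n\}$, and
\begin{equation}\label{sand}
H\ge E_n-r_n+\gamma_n(1-U_nP_nU_n^*),\qquad(\varphi_n^+,H\varphi_n^+)\le E_n+3r_n .
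\end{equation}
So $\varphi_n^+$ is a minimizing sequence.

For even $n$ we have $\|v_n-u_{n-1}^+\otimes\Omega\|^2=2-2(1-2q_n)^{1/4}\le4q_n$. For odd $n$ we have $W_nv_n=u_{n-1}^+\otimes\Omega$. Therefore
\begin{equation}\label{cauchy}
\|\varphi_n^+-\varphi_{n-1}^+\|\le\begin{cases}\delta_n&(n\text{ odd}),\\ \delta_n+2\sqrt{q_n}&(n\text{ even}).\end{cases}
\end{equation}
Thus $\varphi_n^+$ converges to a unit vector $\gr$. It is a ground state, by lower semicontinuity of the form of $H$. Also $(\gr,\sigma_z\gr)=z$ and $(\gr,\sigma_x\gr)=0$.

(Step III) \emph{Uniqueness.} Let $n$ be odd and $\chi_n=1_{\{N_{S_n}\ge g_n^2\}}$. The vector $\varphi_n^-$ lies within $\delta_n$ of $U_{n-1}u_{n-1}^-\otimes e(2h_n)\otimes\Omega$. In the latter state $N_{S_n}$ is Poisson distributed with mean $4z_{n-1}^2g_n^2\ge3g_n^2$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\|(1-\chi_n)\varphi_n^-\|\le\delta_n+1/g_n\le0.02 .
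\end{equation}
Let $\psi$ be any normalized ground state. By \eqref{sand}, $\|(1-U_nP_nU_n^*)\psi\|^2\le4r_n/\gamma_n\to0$. The projection onto the vacuum of the shells $S_i$, $i>n$, tends strongly to $1$. So the distance from $\psi$ to the span of $\varphi_n^\pm$ tends to $0$. Along odd $n$,
$$|(\varphi_n^-,\psi)|\le\delta_n+1/g_n+\|1_{\{N\ge g_n^2\}}\psi\|\to0 .$$
Hence $\psi$ is a multiple of $\gr$.

(Step IV) \emph{Irregularity.} Let $n$ be odd. Since $e_{n+1}^+\perp e_{n+1}^-$, \eqref{cheb} gives $\|\chi_nU_{n+1}v_{n+1}\|\ge0.98\sqrt{q_{n+1}}$. By \eqref{choice} and \eqref{cauchy}, $\|\gr-U_{n+1}v_{n+1}\otimes\Omega\|\le0.1\sqrt{q_{n+1}}$. Consequently
\begin{equation}\label{tail}
\|\chi_n\gr\|^2\ge q_{n+1}/2 .
\end{equation}

In case (1), $\ex{F(N)^2}\ge F(g_n^2)^2q_{n+1}/2\to\infty$. On an odd shell $S_n$ we have $(\gr,T(k)\gr)=(z-z_{n-1})f_n(k)$. By \eqref{zz}, the norm of $(z-z_{n-1})f_n/\om$ is at least $q_{n+1}g_n\ge1$. This proves \eqref{sing}.

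In case (2), \eqref{tail} gives $\ex N\ge\sum_{n\ \rm odd}g_n^2q_{n+1}/2=\infty$. By \eqref{zz}, the function $h=\sum_{n\ \rm odd}(z-z_{n-1})f_n/\om$ is in $L^2$. Conjugate $H$ by the Weyl operator that shifts $a(k)$ to $a(k)-h(k)$. This replaces $\la_3$ by $-z\la_1$, and changes $c$ and the additive constant. The Weyl operator commutes with the spin and preserves $D(N^{1/2})$. The new coupling $T(k)=\la_1(k)(\sigma_z-z)+\la_2(k)\sigma_x$ has expectation zero, and (2) follows.
\end{proof}

\section{Concluding remarks}
The models of Theorem \ref{counter} satisfy assumptions (B.1)--(B.5) of \cite{ahh}. Taking $F(x)=\log(1+x)$ in case (1) gives a ground state outside every $D(N^s)$, $s>0$. It also shows that the restriction to $D(N^{1/2})$ cannot be removed from the absence theorems \cite[Corollary 3.3 and Theorem 5.6 with $G=1$]{ahh}.

Since $G$ is arbitrary, the infrared condition in Corollary \ref{reg} cannot be weakened by any weight vanishing at zero energy. By Theorem \ref{main}, the examples violate (E$_2$). So the exceptional set in Theorem \ref{generic} can be nonempty.

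Case (2) uses two coupling operators. If the even shells are regarded as part of the particle system, it becomes an example with a single bounded coupling operator and infinite-dimensional $\mathcal H$. We do not decide here whether irregular ground states occur with $J=1$ and $\dim\mathcal H<\infty$. Sections 2--4 apply to the Nelson model with an ultraviolet cutoff. They do not cover the Pauli--Fierz model, whose interaction is not linear in the field.

\section{Appendix}
\subsection{Proof of Proposition \ref{exist}}
We use a compactness argument in the tradition of \cite{g,hhs}. For $0<\delta\le1$ take a unit vector $\psi_\delta$ in the range of $1_{\{\oh\le\delta^2\}}$. Put $M_\delta=\{\om\ge\delta\}$ and $F_\delta(k)=1_{M_\delta}(k)a(k)\psi_\delta$. By Lemma \ref{pull}, on $M_\delta$,
$$F_\delta(k)=R(\om(k))a(k)\oh\psi_\delta-R(\om(k))T(k)\psi_\delta .$$
The squared norm of the first term in $L^2(M_\delta;\FF)$ is at most $\delta^{-3}\|\hf^{1/2}\oh\psi_\delta\|^2\le C\delta$. The second term has norm at most $\sqrt2\rho_1(k)$, by \eqref{step}. So $F_\delta$ is bounded in $L^2(M)\otimes\FF$.

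On each fixed $M_{\delta_0}$ the function $k\mapsto R(\om(k))T(k)R(1)^{1/2}$ is measurable and square integrable in operator norm. Hence it can be approximated by simple functions. The complement of $M_{\delta_0}$ is controlled by $\rho_1$. It follows that there is a finite rank projection $P$ on $L^2(M)$ with
$$\limsup_{\delta\to0}\|((1-P)\otimes1)F_\delta\|^2\le1/8 .$$

Let $\varrho_\delta$ be the density matrix obtained from $\psi_\delta$ by tracing out the modes in $M\setminus M_\delta$ and replacing them by the vacuum. Then
$$\Tr\varrho_\delta N=\|F_\delta\|^2,\qquad\Tr\varrho_\delta\,d\Gamma(1-P)=\|((1-P)\otimes1)F_\delta\|^2,\qquad\Tr\varrho_\delta A\le C .$$
The discarded field energy is nonnegative, so
$$\Tr\varrho_\delta\oh\le\delta^2+C\|1_{M\setminus M_\delta}t/\sqrt\om\|\to0 .$$
The projection $Q=1_{\{A\le l\}}1_{\{N\le l\}}\Gamma(P)$ has finite rank, and $1-Q\le(A+N)/l+d\Gamma(1-P)$. For large $l$ we therefore have $\liminf_{\delta\to0}\Tr\varrho_\delta Q\ge1/2$.

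If $H$ had no ground state, then $\|1_{\{\oh\le x\}}Q\|\to0$ as $x\to0$. Since $\Tr\varrho_\delta1_{\{\oh>x\}}\to0$ for every $x>0$, this would give $\Tr\varrho_\delta Q\to0$, a contradiction. \qed

\subsection{Proof of Lemma \ref{soft}}
The operator $P\sigma P$ has two opposite eigenvalues on $P\mathcal G$. So $PLP$ is a direct sum of two van Hove Hamiltonians with the same ground state energy $\ell$. Since $\om\ge1$, we have $P(L-\ell)P\ge P-\Pi$.

Put $Q=1-P$. The operator $L$ is bounded from below, and $\|\phi(f)P\Psi\|^2\le C(P\Psi,(L-\ell+1)P\Psi)$. Hence
$$2|(Q\Psi,\sigma\phi(f)P\Psi)|\le\sqrt\ep\,(P\Psi,(L-\ell+1)P\Psi)+C\ep^{-1/2}\|Q\Psi\|^2 .$$
For small $\ep$ this gives
$$\ep^{-1}K+L-\ell\ge(1-\sqrt\ep)(P-\Pi)+\Big(\frac\gamma\ep-\frac C{\sqrt\ep}\Big)Q-\sqrt\ep\ge\frac12(1-\Pi)-\sqrt\ep .$$
The form on the left vanishes on the range of $\Pi$. By the min-max principle it has two eigenvalues in $[-\sqrt\ep,0]$, and the rest of its spectrum lies in $[\frac12-\sqrt\ep,\infty)$. Taking the expectation of the last inequality in an eigenvector gives $\|(1-\Pi)u\|^2\le2\sqrt\ep$. \qed

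\begin{thebibliography}{99}
\bibitem{ar} A. Arai, Ground state of the massless Nelson model without infrared cutoff in a non-Fock representation, Rev. Math. Phys. 13 (2001), 1075--1094.
\bibitem{ah} A. Arai and M. Hirokawa, On the existence and uniqueness of ground states of a generalized spin-boson model, J. Funct. Anal. 151 (1997), 455--503.
\bibitem{ahh0} A. Arai, M. Hirokawa and F. Hiroshima, On the absence of eigenvectors of Hamiltonians in a class of massless quantum field models without infrared cutoff, J. Funct. Anal. 168 (1999), 470--497.
\bibitem{ahh} A. Arai, M. Hirokawa and F. Hiroshima, Regularities of ground states of quantum field models, Kyushu J. Math. 61 (2007), 321--372. Numbering refers to arXiv:math-ph/0409055.
\bibitem{bbkm} V. Bach, M. Ballesteros, M. K\"onenberg and L. Menrath, Existence of ground state eigenvalues for the spin-boson model with critical infrared divergence and multiscale analysis, arXiv:1605.08348.
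\bibitem{bhkp} V. Betz, B. Hinrichs, M. N. Kraft and S. Polzer, On the Ising phase transition in the infrared-divergent spin boson model, arXiv:2501.19362.
\bibitem{bhlms} V. Betz, F. Hiroshima, J. L\H{o}rinczi, R. A. Minlos and H. Spohn, Ground state properties of the Nelson Hamiltonian: a Gibbs measure-based approach, Rev. Math. Phys. 14 (2002), 173--198.
\bibitem{dm} T. N. Dam and J. S. M\o ller, Spin-boson type models analysed using symmetries, arXiv:1803.05812.
\bibitem{dg} J. Derezi\'nski and C. G\'erard, Scattering theory of infrared divergent Pauli--Fierz Hamiltonians, Ann. Henri Poincar\'e 5 (2004), 523--577.
\bibitem{f} J. Fr\"ohlich, On the infrared problem in a model of scalar electrons and massless, scalar bosons, Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.
\bibitem{g} C. G\'erard, On the existence of ground states for massless Pauli--Fierz Hamiltonians, Ann. Henri Poincar\'e 1 (2000), 443--459.
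\bibitem{hh} D. Hasler and I. Herbst, Ground states in the spin boson model, arXiv:1003.5923.
\bibitem{hhs} D. Hasler, B. Hinrichs and O. Siebert, On existence of ground states in the spin boson model, arXiv:2102.13373.
\bibitem{hp} B. Hinrichs and S. Polzer, Wiener-type theorems for the Laplace transform. With applications to ground state problems, arXiv:2511.02867.
\bibitem{hk} M. Hirokawa, Infrared catastrophe for Nelson's model, arXiv:math-ph/0211051.
\bibitem{hhl} M. Hirokawa, F. Hiroshima and J. L\H{o}rinczi, Spin-boson model through a Poisson-driven stochastic process, arXiv:1209.5521.
\bibitem{hm} F. Hiroshima, Multiplicity of ground states in quantum field models: applications of asymptotic fields, arXiv:math-ph/0402075.
\bibitem{ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{n} C. M. Newman, Gaussian correlation inequalities for ferromagnets, Z. Wahrsch. Verw. Gebiete 33 (1975), 75--93.
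\bibitem{p} A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri Poincar\'e 4 (2003), 439--486.
\bibitem{sp} H. Spohn, Ground state(s) of the spin-boson Hamiltonian, Comm. Math. Phys. 123 (1989), 277--304.
\bibitem{z} N. Zhou et al., Symmetry and the critical phase of the two-bath spin-boson model: ground-state properties, arXiv:1505.01906.
\end{thebibliography}
\end{document}
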